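\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vl}{\underline{v}}
\newcommand{\vh}{\overline{v}}

\newtheoremstyle{break}{\topsep}{\topsep}{\itshape}{}{\bfseries}{}{\newline}{\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{break}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{The Limits of Price Discrimination with Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist observes a buyer's market segment and screens within it by a menu of qualities. We characterize everything that can result, for arbitrary demand and strictly convex cost. A joint distribution of values and qualities arises from some segmentation if and only if no menu of upgrades, each reserved for buyers above some quality, is profitable at the margin. A distribution of qualities arises if and only if it satisfies two stochastic dominance conditions. Under curvature conditions that cover log-concave demand and every power cost, we obtain the entire set of consumer surplus and profit pairs in closed form. With inelastic supply, we find the lowest total surplus for every demand. The characterization extends to nonseparable preferences and to the joint distribution of values, qualities and payments.

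\vspace{0.5\baselineskip}\noindent\textsc{JEL Classification:} D42, D83, L12
\end{abstract}

\newpage

\section{Introduction}

\subsection{Motivation and Results}

A seller who holds data on her customers can sort them into segments, and can then offer each segment a menu through which its members sort themselves further. A regulator who does not know what data the seller holds would like to know the range of possible consequences: who is sold what, how much buyers can gain, and how much surplus can be destroyed.

For a single indivisible good, \cite{bbm} show that the attainable pairs of consumer surplus and profit form a triangle. With menus, only parts of the answer are known. \cite{bhw} find the segmentations that maximize objectives with a nonnegative weight on consumer surplus. \cite{dltz} study a model equivalent to screening with finitely many values and goods. They compute the attainable pairs by a linear program, and regard an explicit description as out of reach. This paper characterizes all outcomes of segmentation, and describes them explicitly under standard shape restrictions.

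Our main result, Theorem \ref{thm:main}, identifies the joint distributions of values and qualities that segmentation can generate. Suppose the seller offers small quality upgrades, and may reserve each upgrade for buyers whose current quality exceeds some threshold. We call such an offer a \emph{gated menu}. If the seller is optimizing in every segment, no gated menu is profitable to first order. We show that this condition is also sufficient. It makes no reference to segments or to the menus used in them, and it holds for every distribution of values and every strictly convex cost. Menus without gates give exactly the majorization constraint of \cite{bhw}. That constraint is enough to find what is best for buyers, but it can be too weak to find what is worst.

The second result concerns the \emph{product mix}, the distribution of qualities sold. It determines both output and profit. By Theorem \ref{thm:mix}, a product mix is attainable if and only if it lies below the efficient mix in the first-order sense and its marginal costs lie above those of the unsegmented mix in the increasing convex order. This result also needs no shape restrictions.

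The third result is the counterpart of the surplus triangle. Under curvature conditions that include log-concave demand with any power cost, Theorem \ref{thm:set} shows that the surplus set is described by a single restriction: no value's average virtual value may fall below its unsegmented level. We give the allocations that support the set in every direction. The harmful ones treat identical buyers differently, in contrast to the consumer-optimal ones, and their form changes at a supply elasticity of one. With inelastic supply they exclude some buyers, and the lowest total surplus has a closed form for every demand (Proposition \ref{prop:worst}). With elastic supply they serve some buyers efficiently and degrade the quality sold to the rest.

Finally, Theorem \ref{thm:gen} allows nonseparable preferences and characterizes the joint distribution of values, qualities \emph{and payments}. It therefore covers distributional objectives as well.

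Throughout there is one seller and types are one-dimensional. Outside the conditions of Theorem \ref{thm:set}, our description of the surplus set is an exact variational formula and not a closed form.

Section \ref{sec:model} presents the model and Section \ref{sec:ex} an example. Section \ref{sec:impl} characterizes allocations, Section \ref{sec:set} derives the surplus set, and Section \ref{sec:gen} treats general preferences. Section \ref{sec:con} concludes. The proofs are in the appendix.

\subsection{Related Literature}

The output and welfare effects of price discrimination have been studied since \cite{pigou} and \cite{robinson}. We combine the segmentation model of \cite{bbm} with the screening models of \cite{mr} and \cite{maskin}, and we analyze menus one quality increment at a time, as in \cite{wilson}. \cite{bbm} give a two-type example with quantity discrimination. \cite{hs22} determine when the triangle survives with several products, and \cite{hs23} show that Pareto-improving segmentations exist generically with finitely many products.

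Two papers are closest to ours. From \cite{bhw} we take the majorization constraint, the representation of consumer surplus by local information rents, and the log-concavity assumptions. The side of the surplus set that favors buyers is theirs: part 1 of Theorem \ref{thm:set} is their Proposition 3 with a weight on profit. \cite{dltz} consider a single good whose cost is private to the seller, with finitely many values and costs. They decompose markets into piecewise equal-profit markets and obtain a polynomial-size flow program. Our ladders are these markets, which generalize the extremal markets of \cite{bbm}. A related family appears in the early version of \cite{bhw}, titled ``A Unified Approach to Second and Third Degree Price Discrimination.'' Lemma \ref{lem:ladder} extends this known decomposition to arbitrary distributions and, in the appendix, to nonseparable preferences. Our contribution is what is built on it: the inequalities that characterize allocations and payments, the product mix theorem, and the harmful side of the surplus set.

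Theorem \ref{thm:main} plays the role for segmentation that the theorem of \cite{border} plays for auctions, in that it characterizes a reduced form by inequalities. There is also a parallel with martingales, which we do not use in the proofs. Within a ladder, value and virtual value are related as the maximum and terminal value in the embedding of \cite{ay}, and the majorization constraint has the form of the condition in \cite{rogers}.

\section{Model}\label{sec:model}

\paragraph{Payoffs}
A buyer with value $v\in V=[\vl,\vh]\subset\mathbb{R}_+$ obtains $vq-p$ from quality $q\geq0$ at price $p$. The seller's cost $c(q)$ is continuously differentiable and strictly convex, with $c(0)=c'(0)=0$ and $c'(q)\to\infty$. Define supply and competitive profit by
\[
Q\equiv(c')^{-1},\qquad \pi(x)\equiv xQ(x)-c(Q(x))=\int_0^xQ(s)\,ds.
\]

\paragraph{Markets and Segmentations}
A \emph{market} is a distribution $m\in\Delta V$, with demand $D_m(v)\equiv m([v,\vh])$. In each market the seller chooses a profit-maximizing menu, that is, an incentive compatible and individually rational map $v\mapsto(q(v),p(v))$. The optimum is unique $m$-almost everywhere, and no buyer receives more than the efficient quality $Q(v)$ (Lemma \ref{lem:screen}).

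The aggregate market $m^*$ has cdf $F^*$ and demand $D^*$. It is arbitrary, and may have atoms and gaps. A \emph{segmentation} is a distribution $\sigma\in\Delta(\Delta V)$ with $\int m\,d\sigma(m)=m^*$. Spaces of measures carry the weak topology.

\paragraph{Allocations}
We record a buyer's quality by its marginal cost $\phi\equiv c'(q)$, so that $q=Q(\phi)$. We call $\phi$ the \emph{virtual value}, since it is the ironed virtual value of \cite{myerson} in the buyer's segment, truncated at zero. An \emph{allocation} is a distribution $\mu$ of $(v,\phi)$ on
\[
T\equiv\{(v,\phi):0\leq\phi\leq v\leq\vh\}
\]
whose first marginal is $m^*$. It is \emph{implementable} if some segmentation generates it. A buyer is \emph{distorted} if $\phi<v$. The \emph{surplus set} $\Sigma$ consists of the pairs $(U,\Pi)$ of consumer surplus and profit generated by segmentations.

\paragraph{A Second Interpretation}
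The seller prices each increment of quality as a separate good with marginal cost $x$, and these goods have weights $dQ(x)$. Our results therefore also apply to the seller of one good whose private cost has the continuous, strictly increasing cdf $Q$ on $[0,\vh]$. This is the continuum version of the model of \cite{dltz}.

\section{The Three-Value Case}\label{sec:ex}

Let $c(q)=q^2/2$, so that $q=\phi$. The values $2,3,4$ have masses $1/2,1/8,3/8$. Their virtual values before ironing are $1,0,4$. Consider the allocation that gives the three values these qualities. It satisfies the majorization constraint of \cite{bhw}, which in our notation reads
\begin{equation}\label{eq:maj}
\E\big[\phi\,\1\{v\geq p\}\big]\geq pD^*(p)\quad\text{for all }p\geq0.
\end{equation}
Quality is not monotone in value, but this alone is no obstacle, because values $2$ and $3$ could be placed in different segments.

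\paragraph{A Counting Argument}
The seller excludes value $3$ only in segments with at least three buyers of value $4$ for each buyer of value $3$. Excluding all of them uses up every buyer of value $4$. Buyers of value $2$ in those segments are also excluded. In any other segment they are alone, and are served efficiently. So they receive quality $0$ or $2$, and never $1$.

\paragraph{A Profitable Deviation}
The same conclusion follows from a deviation by the seller. She offers every buyer two extra units of quality for a price of $6$, and offers buyers with quality at least $1$ one extra unit for a price of $2$. Both offers are scaled down, so that a unit costs her $\phi$. Values $3$ and $4$ take the first offer and value $2$ takes the second. Her gain is
\[
\tfrac18(6-0)+\tfrac38(6-8)+\tfrac12(2-1)=\tfrac12>0.
\]
The eligibility requirement matters, as it keeps value $3$ away from the second offer.

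\paragraph{Consequences for Welfare}
By the formulas in Lemma \ref{lem:ladder} below, this allocation would yield $(U,\Pi)=(1/2,13/4)$. No other implementable allocation yields this pair. Indeed, by \eqref{eq:maj},
\[
U+2\Pi=\E[v\phi]=2\E[\phi]+\E[\phi\1\{v\geq3\}]+\E[\phi\1\{v\geq4\}]\geq7.
\]
Equality forces $\phi=0$ at $v=3$, and then the counting argument gives $U=0$. Majorization thus overstates the surplus set, even with quadratic cost.

\section{Implementable Allocations}\label{sec:impl}

\subsection{Ladders}

A \emph{ladder} is a distribution on points $(v_1,\phi_1),\dots,(v_k,\phi_k)$ of $T$ with
\[
v_1<\dots<v_k,\qquad\phi_1\leq\dots\leq\phi_k,\qquad\phi_i<v_i\ \text{ for }i<k,\qquad\phi_k=v_k,
\]
whose tail masses $D_i$ satisfy $D_1=1$ and
\begin{equation}\label{eq:ladder}
(v_i-\phi_i)D_i=(v_{i+1}-\phi_i)D_{i+1}.
\end{equation}
At marginal cost $\phi_i$, the seller is indifferent between the prices $v_i$ and $v_{i+1}$.

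\begin{lemma}[Decomposition and Surplus]\label{lem:ladder}
An allocation is implementable if and only if it lies in the closed convex hull of the ladders. Every segmentation that implements it yields
\begin{equation}\label{eq:surplus}
U=\E\big[(v-\phi)Q(\phi)\big],\qquad \Pi=\E\big[\pi(\phi)\big].
\end{equation}
In particular, $\Sigma$ is compact and convex.
\end{lemma}

\subsection{The Main Result}

A \emph{gated menu} is a finite list of offers $(y_j,t_j,x_j)\in\mathbb{R}_+\times\mathbb{R}\times\mathbb{R}_+$ that includes the null offer $(0,0,0)$. Offer $j$ sells $y_j$ extra units of quality at price $t_j$, and is open only to buyers with $\phi\geq x_j$. Each buyer takes an open offer that maximizes $vy_j-t_j$, with ties broken toward the larger $y_j$. Write $(y,t)$ for the offer taken. The menu is \emph{profitable} if $\E[t-\phi y]>0$.

A \emph{test function} is a continuously differentiable $H:T\to\mathbb{R}_+$ that is nondecreasing in both arguments and convex in $v$. It is a smooth version of the buyer's utility from a gated menu.

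\begin{theorem}[Implementable Allocations]\label{thm:main}
For every aggregate market and every allocation $\mu$, the following are equivalent:
\begin{enumerate}
\item $\mu$ is implementable;
\item no gated menu is profitable under $\mu$;
\item $\E\big[(v-\phi)H_v(v,\phi)-H(v,\phi)\big]\leq0$ for every test function $H$.
\end{enumerate}
\end{theorem}

The seller's deviations can depend on the whole segment, which is an infinite-dimensional object. The theorem says that it is enough to consider deviations that depend on a single number, the quality the buyer already purchases. The reason is that \eqref{eq:ladder} links only adjacent points, so ladders can be cut and rejoined. If an allocation is not implementable, a linear functional separates it from all ladders. Maximizing that functional over ladders is a dynamic program, and we construct a violated test function from its value function.

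The conditions do not involve the cost function. The set of implementable distributions of $(v,\phi)$ is therefore the same for all costs. The theorem also gives the value of any objective, with no concavity or supermodularity requirement.

\begin{corollary}[Value of Segmentation]\label{cor:value}
For every continuous $W:T\to\mathbb{R}$,
\[
\max_{\mu\text{ implementable}}\E[W]=\inf_H\int\max_{\phi\in[0,v]}\big\{W(v,\phi)-(v-\phi)H_v(v,\phi)+H(v,\phi)\big\}\,dF^*(v),
\]
where $H$ ranges over test functions.
\end{corollary}

With $W=\alpha(v-\phi)Q(\phi)+\beta\pi(\phi)$, this is the support function of $\Sigma$ in direction $(\alpha,\beta)$.

\subsection{The Product Mix}

The single offer $(1,p,0)$ is unprofitable exactly when \eqref{eq:maj} holds at $p$. Gates add nothing when higher values are never given lower distorted qualities. Say that an allocation is \emph{sorted} if its distorted buyers lie in a subset of $T$ that is totally ordered coordinatewise.

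\begin{proposition}[Sorted Allocations]\label{prop:sorted}
A sorted allocation is implementable if and only if it satisfies \eqref{eq:maj}.
\end{proposition}

The \emph{product mix} of an allocation is the cdf $G$ of $\phi$.

\begin{theorem}[Attainable Product Mixes]\label{thm:mix}
For every aggregate market, a distribution $G$ on $[0,\vh]$ is the product mix of some segmentation if and only if, for all $x\geq0$,
\begin{equation}\label{eq:mix}
G(x)\geq F^*(x)\qquad\text{and}\qquad\int(\phi-x)_+\,dG(\phi)\geq\max_{p\geq0}\,(p-x)D^*(p).
\end{equation}
Every such $G$ can be implemented by matching values and qualities assortatively.
\end{theorem}

The first condition says that no increment of quality is sold to more buyers than is efficient. The second says that the seller earns at least her unsegmented profit on each increment separately. By the envelope theorem, it holds with equality for the unsegmented mix, so it is dominance in the increasing convex order.

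The theorem also explains why majorization suffices in \cite{bhw}. The product mix fixes profit, and given the mix, $U=\E[vQ(\phi)]-\E[\phi Q(\phi)]$ is largest under assortative matching. An objective that favors buyers is thus maximized by a sorted allocation. An objective that harms them calls for as little sorting as possible, and then the gates can bind.

We next answer the classical question about output, $\E[Q(\phi)]$. Say that supply is \emph{inelastic} if $Q(x)/x$ is nonincreasing.

\begin{corollary}[Output]\label{cor:output}
If $Q$ is convex, no segmentation lowers output. If supply is inelastic, output is minimized by serving efficiently a top group of buyers whose values sum to $\max_ppD^*(p)$, and excluding all others.
\end{corollary}

The second allocation is the one that minimizes output with unit demand in \cite{bbm}.

\section{The Surplus Set}\label{sec:set}

\subsection{How Much Surplus Can Segmentation Destroy?}

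Define
\[
\overline R(p)\equiv\max_{r\geq p}\,rD^*(r),\qquad
\Pi_0\equiv\int_0^{\vh}\overline R(p)\,d\Big(\frac{\pi(p)}{p}\Big),
\]
where $\pi(p)/p$ is taken to be $0$ at $p=0$.

\begin{proposition}[Worst-Case Surplus]\label{prop:worst}
For every aggregate market and cost, $(0,\Pi)\in\Sigma$ if and only if $\Pi_0\leq\Pi\leq\E[\pi(v)]$. If supply is inelastic, then $U+2\Pi\geq2\Pi_0$ on $\Sigma$. In that case the lowest total surplus is $\Pi_0$, and it is attained only with $U=0$.
\end{proposition}

\subsection{Log-Concave Demand and Supply}\label{sec:lc}

We now find the whole set. Assume that $F^*$ has a positive density $f^*$ on $(\vl,\vh)$ and that $h^*\equiv D^*/f^*$ is nonincreasing. Write $\phi^*(v)\equiv v-h^*(v)$ and $\phi^*_+\equiv\max\{\phi^*,0\}$. Assume that on $(0,\vh]$ supply is twice continuously differentiable and log-concave, with $Q'>0$. These are essentially the assumptions of \citet[Section 5]{bhw}. We add that one of the following holds on $(0,\vh]$:
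\begin{itemize}
\item[(E)] $Q'$ is nondecreasing and log-concave;
\item[(I)] the supply elasticity $e(x)\equiv xQ'(x)/Q(x)$ is nondecreasing and at most one.
\end{itemize}
Supply is elastic under (E) and inelastic under (I). Every power cost satisfies one of the two. For a weight $\beta$ on profit, let
\[
\ell(v,\phi)\equiv(v-\phi)Q(\phi)+\beta\pi(\phi),
\]
so that $U+\beta\Pi=\E[\ell]$. Let $\check\ell(v,\cdot)$ be the convex envelope of $\ell(v,\cdot)$ on $[0,v]$.

\begin{theorem}[The Surplus Set]\label{thm:set}
Under these assumptions, $(U,\Pi)\in\Sigma$ if and only if it is given by \eqref{eq:surplus} for some allocation with
\begin{equation}\label{eq:point}
\E[\phi\mid v]\geq\phi^*(v)\quad\text{for almost every }v.
\end{equation}
The following allocations are implementable and support $\Sigma$.
\begin{enumerate}
\item For $\beta<1$, $U+\beta\Pi$ is maximized by $\phi=\max\{\phi^*(v),\widehat\phi(v)\}$, where $\widehat\phi(v)$ solves $(v-x)Q'(x)=(1-\beta)Q(x)$.
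\item Under \textup{(E)} and for $\beta>0$, $U+\beta\Pi$ is minimized by \emph{skimming}. Let $\kappa(v)$ be the smallest maximizer over $x\in[0,v]$ of
\[
\chi(x,v)\equiv\beta\int_0^1Q\big(x+s(v-x)\big)\,ds-Q(x).
\]
If $\phi^*_+(v)\leq\kappa(v)$, set $\phi=\phi^*_+(v)$. Otherwise draw $\phi\in\{\kappa(v),v\}$ with mean $\phi^*_+(v)$.
\item Under \textup{(I)} and for $\beta>0$, $U+\beta\Pi$ is minimized by \emph{exclusion}. Let $\kappa(v)$ be the smallest minimizer of $\ell(v,x)/x$ over $x\in(0,v]$, or $0$ if this ratio is nondecreasing. If $\phi^*_+(v)\geq\kappa(v)$, set $\phi=\phi^*_+(v)$. Otherwise draw $\phi\in\{0,\kappa(v)\}$ with mean $\phi^*_+(v)$.
\end{enumerate}
In parts 2 and 3 the minimum is $\int\check\ell(v,\phi^*_+(v))\,dF^*(v)$. In every other direction with a nonzero weight on $U$, perfect discrimination is optimal.
\end{theorem}

Not every allocation satisfying \eqref{eq:point} is implementable. The theorem says that the extreme pairs can be reached by allocations that are.

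The harmful segmentations spread each value's virtual value around its unsegmented level. Information rents vanish at both ends of $[0,v]$, so the question is which end to use. With elastic supply, quality falls quickly as $\phi$ falls, and a distorted buyer generates little rent well before being excluded. It is then enough to skim some buyers off at the efficient quality and degrade the rest. With inelastic supply, even a low virtual value commands substantial quality, so rents are removed only by exclusion.

\subsection{The Case of Iso-Elastic Cost}

Let $c(q)=q^\gamma/\gamma$ with $\gamma>1$, so that the supply elasticity is $a=1/(\gamma-1)$. Then $\widehat\phi(v)=av/(1+a-\beta)$, and $\kappa(v)=kv$ for a constant $k$.

If $\gamma>2$, then $k=1$ for $\beta\leq\gamma$, and
\[
k=\frac{1-a^2}{a(\beta-1-a)}\qquad\text{for }\beta>\gamma.
\]
If $\gamma<2$, then $k=1$ for $\beta\geq2$, and for $\beta<2$ it is the solution in $(0,1)$ of
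\[
\beta\int_0^1(1-s)\Big(1+s\,\frac{1-k}{k}\Big)^{a-1}ds=1.
\]

When $\gamma<2$, the worst outcome for society is not the worst for buyers. Since $\ell(v,x)=o(x)$ as $x\to0$, the envelope lies strictly below the chord from $0$ to $v$. With $\beta=1$, the lowest total surplus is therefore below $\int\phi^*_+(v)\pi(v)/v\,dF^*(v)=\Pi_0$, and so it has $U>0$. This cannot happen with unit demand.

When $\gamma=2$, the function $\ell(v,\phi)=v\phi$ is linear at $\beta=2$. The harmful side of $\Sigma$ is then the line segment from the unsegmented outcome $(U^*,\Pi^*)$ to $(0,\Pi^*+U^*/2)$. \emph{Segmentation can reduce total surplus by exactly half of the unsegmented consumer surplus, and by no more.} With unit demand it can reduce it by all of $U^*$. Figure \ref{fig:set} shows the set for uniform values.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[->] (0,0)--(6.8,0) node[right]{$U$};
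\draw[->] (0,0)--(0,5.1) node[above]{$\Pi$};
\draw[dashed] (0,0.5)--(6,0.5)--(0,4.5);
\filldraw[fill=gray!25,thick] (0,4.5)--(0,1.5)--(3,0.5)
 -- plot[domain=0.5:0,samples=40,variable=\n] ({24*\n-36*\n*\n},{0.5+4*(1-2*\n)*(1-2*\n)}) -- cycle;
\fill (0,4.5) circle (1.6pt) node[left]{$1/6$};
\fill (0,1.5) circle (1.6pt) node[left]{$5/48$};
\node[left] at (0,0.5) {$1/12$};
\fill (3,0.5) circle (1.6pt) node[below]{\footnotesize no segmentation};
\node at (1.4,2.2) {$\Sigma$};
\end{tikzpicture}
\caption{The surplus set for $c(q)=q^2/2$ and values uniform on $[0,1]$. The curved side is $(U,\Pi)=\big(n/3-n^2/2,\,(1+(1-2n)^2)/12\big)$ for $n\in[0,1/2]$. The dashed lines complete the triangle of \cite{bbm}.}
\label{fig:set}
\end{figure}

\section{General Preferences and Payments}\label{sec:gen}

Let the buyer's payoff be $u(v,q)-p$, where $u(v,q)=\int_0^qb(v,x)\,dx$ and the marginal utility $b$ is continuous and strictly increasing in $v$. Let $c$ be continuously differentiable with $c(0)=0$, and write $g(v,q)\equiv b(v,q)-c'(q)$. We assume:
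\begin{itemize}
\item[(A1)] $g$ is strictly decreasing in $q$, and $g(\vh,q)<0$ for large $q$;
\item[(A2)] for $v<v'$, the ratio $g(v,q)/g(v',q)$ is strictly decreasing in $q$ where $g(v,q)>0$.
\end{itemize}
Given (A1), assumption (A2) holds whenever $b$ has increasing differences, which is the usual condition $u_{vqq}\geq0$. The baseline model is $b(v,q)=v$.

Let $q^e(v)$ be the efficient quality. An \emph{outcome} is a distribution with first marginal $m^*$ on the compact set
\[
Z\equiv\{(v,q,p):v\in V,\ 0\leq q\leq q^e(v),\ c(q)\leq p\leq u(v,q)\}.
\]
Every segmentation generates an outcome (Lemma \ref{lem:screen}). A point $z=(v,q,p)$ is \emph{distorted} if $q<q^e(v)$, or equivalently $g(v,q)>0$. Write $z\prec z'$ if
\[
v<v',\qquad q\leq q',\qquad u(v',q')-p'=u(v',q)-p,
\]
so that the downward incentive constraint would bind if the two buyers shared a segment.

A \emph{perturbation} is a pair of functions $Y,H:Z\to\mathbb{R}$, giving the change in a buyer's quality and the change in that buyer's rent. Its first-order effect on profit is
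\[
\psi(z)\equiv g(v,q)_+\,Y(z)-H(z).
\]
It is \emph{admissible} if $\psi$ is continuous, $H(z)\geq0$ whenever $p=u(v,q)$, and
\begin{equation}\label{eq:adm}
H(z')-H(z)\geq Y(z)\big[b(v',q)-b(v,q)\big]\quad\text{whenever $z$ is distorted and }z\prec z'.
\end{equation}
The last two requirements are the linearized participation and incentive constraints.

\begin{theorem}[Implementable Outcomes]\label{thm:gen}
Under \textup{(A1)--(A2)}, an outcome is generated by some segmentation if and only if $\E[\psi]\leq0$ for every admissible perturbation. For every continuous $W:Z\to\mathbb{R}$, the maximum of $\E[W]$ over segmentations equals
\[
\inf_{(Y,H)\text{ admissible}}\int\max_{(q,p):(v,q,p)\in Z}\big\{W(v,q,p)-\psi(v,q,p)\big\}\,dF^*(v).
\]
\end{theorem}

As in Theorem \ref{thm:main}, it suffices to check deviations that depend on the buyer's own value and contract. Because payments are included, $W$ can place different weights on different buyers or be concave in their utility. Even in the baseline model, such objectives need not be determined by the allocation alone.

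\section{Conclusion}\label{sec:con}

When a monopolist both segments and screens, the outcomes she can be led to choose are those at which a simple class of marginal deviations is unprofitable. This gives the attainable product mixes for every demand and cost, the worst case for every demand when supply is inelastic, and the whole surplus set under curvature conditions. The elasticity of supply determines both the form and the extent of the harm.

Three questions remain open. The first is an explicit form for the harmful side of the surplus set when demand is irregular, where Section \ref{sec:ex} shows that \eqref{eq:point} is not the answer. The second is multidimensional values, for which incentive constraints no longer link only adjacent buyers. The third is competition among sellers.

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Appendix}

We first prove two lemmas under the general preferences of Section \ref{sec:gen}. They hold for any compact interval of values.

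\begin{lemma}[Screening]\label{lem:screen}
Every market $m$ has an optimal menu, unique $m$-almost everywhere. The induced distribution $\mu_m$ of $(v,q,p)$ is supported on $Z$ and is continuous in $m$.
\end{lemma}

\begin{proof}
Let $P_m(x)\equiv\max_vg(v,x)_+D_m(v)$, which exists by upper semicontinuity. Let $x_m\equiv q^e(\max\supp m)$. Then $P_m(x)>0$ exactly for $x<x_m$, and in that case all maximizers lie in $\supp m$.

Suppose $x<x'<x_m$, with maximizers $v$ at $x$ and $v'$ at $x'$. If $v'<v$, then (A2) gives
\[
\frac{g(v',x)}{g(v,x)}>\frac{g(v',x')}{g(v,x')}\geq\frac{D_m(v)}{D_m(v')},
\]
contradicting the optimality of $v$. Hence $v\leq v'$. The smallest maximizer $\tau_m(x)$ is therefore nondecreasing, and it is the only maximizer for all but countably many $x$.

\emph{Optimality and uniqueness.} In any incentive compatible menu, $q(v)$ is nondecreasing. Let $\tau(x)\equiv\inf\{v:q(v)>x\}$. For $v<v'$, the difference $p(v')-p(v)$ lies between the integrals of $b(v,\cdot)$ and $b(v',\cdot)$ over $[q(v),q(v')]$. Summing over fine partitions gives
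\[
p(v)=\int_0^{q(v)}b(\tau(x),x)\,dx-r,
\]
where $r\geq0$ is the rent of $\vl$. Profit is thus
\[
\int_0^{q(\vh)}g(\tau(x),x)\,m\{q>x\}\,dx-r\leq\int_0^\infty P_m(x)\,dx.
\]
The bound is attained by selling each increment $x<x_m$ at price $b(\tau_m(x),x)$ to the values $v\geq\tau_m(x)$. Conversely, equality requires three things: $r=0$; for almost every $x<x_m$, $\tau(x)=\tau_m(x)$ and $m\{q>x\}=D_m(\tau_m(x))$; and for almost every $x>x_m$, $m\{q>x\}=0$. These determine $(q,p)$ almost everywhere. Since $g(\tau_m(x),x)>0$, the resulting points lie in $Z$.

\emph{Continuity.} Let $N_m(x)\equiv D_m(\tau_m(x))$ for $x<x_m$, and $0$ otherwise. With $s$ uniform on $(0,1)$, $\mu_m$ is the law of
\[
\Big(\max\{v:D_m(v)\geq s\},\ \int\1\{N_m(x)\geq s\}\,dx,\ \int\1\{N_m(x)\geq s\}\,b(\tau_m(x),x)\,dx\Big).
\]
Let $m_n\to m$. Then $\limsup D_{m_n}(v_n)\leq D_m(v)$ whenever $v_n\to v$, and $\liminf D_{m_n}(v')\geq D_m(v)$ whenever $v'<v$ or $v'=v=\vl$. Hence $P_{m_n}(x)\to P_m(x)$.

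If $x<x_m$ has a unique maximizer, it follows that $\tau_{m_n}(x)\to\tau_m(x)$, and so
\[
N_{m_n}(x)=P_{m_n}(x)/g(\tau_{m_n}(x),x)\to N_m(x).
\]
If $x>x_m$, any limit point $v$ of $\tau_{m_n}(x)$ has $g(v,x)\geq0$ and so exceeds $\max\supp m$. Thus $N_{m_n}(x)\to0$. By bounded convergence, the displayed triple converges for almost every $s$.
\end{proof}

A \emph{ladder in $Z$} is a distribution on points $z_1\prec\dots\prec z_k$, of which exactly the first $k-1$ are distorted, with tail masses $D_1=1$ and
\[
g(v_i,q_i)D_i=g(v_{i+1},q_i)D_{i+1}.
\]
Equivalently, its masses $f_i$ satisfy
\begin{equation}\label{eq:flow}
f_i\,g(v_i,q_i)=D_{i+1}\big[b(v_{i+1},q_i)-b(v_i,q_i)\big]\quad\text{for }i<k.
\end{equation}
It is \emph{grounded} if $p_1=u(v_1,q_1)$. Let $\mathcal O\equiv\{\int\mu_m\,d\sigma(m):\sigma\in\Delta(\Delta V)\}$. The outcomes generated by segmentations of $m^*$ are the elements of $\mathcal O$ with first marginal $m^*$.

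\begin{lemma}[Ladders]\label{lem:hull}
$\mathcal O$ is the closed convex hull of the grounded ladders.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:screen}, $\mathcal O$ is compact and convex. Set $q_0=0$ throughout.

Take a grounded ladder with marginal $m$, and let $x\in(q_{i-1},q_i)$. By (A2),
\[
g(v_j,x)D_j>g(v_{j+1},x)D_{j+1}\quad\text{for }i\leq j<k,
\]
and the reverse strict inequality holds for each $j<i$ with $g(v_j,x)>0$. So $\tau_m(x)=v_i$, and the ladder is $\mu_m$. Thus $\mathcal O$ contains the hull.

For the converse, by continuity it suffices to decompose $\mu_m$ when $m$ has finite support. Values with $q^e(v)=0$ are one-point grounded ladders, and we remove them. If any mass remains, it lies on points $z_1\prec\dots\prec z_n$, where $z_1$ has zero rent and $q_{n-1}<q_n=q^e(v_n)$.

Call a maximal set of indices with the same quality a \emph{block}. For $i<n$, let $j(i)$ be the first index of the next block. The price $v_{j(i)}$ is optimal for increments just above $q_i$. If $q_i>q_{i-1}$, the price $v_i$ is optimal for increments just below $q_i$. So the tail masses satisfy
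\begin{equation}\label{eq:block}
g(v_i,q_i)D_i\leq g(v_{j(i)},q_i)D_{j(i)},\qquad\text{with equality if }q_i>q_{i-1}.
\end{equation}
The equality shows that $g>0$ at the first point of each block with positive quality, other than $z_n$, and hence throughout that block. In a block with zero quality, $g>0$ because $q^e>0$. Therefore $z_1,\dots,z_n$ carry a grounded ladder, and this ladder satisfies \eqref{eq:block} with equality for every $i$.

Subtract the largest multiple of this ladder that leaves a nonnegative remainder. The remainder satisfies \eqref{eq:block} and has a smaller support. Suppose it has no mass at some $z_i$ with $q_i>q_{i-1}$. We claim that $D_i=0$. This is clear if $i=n$. Otherwise $D_i=D_{i+1}$, and \eqref{eq:block} gives
\[
g(v_{i+1},q_i)D_{i+1}\leq g(v_{j(i)},q_i)D_{j(i)}=g(v_i,q_i)D_{i+1},
\]
which forces $D_{i+1}=0$. Applying \eqref{eq:block} to the lower blocks in turn shows that the whole remainder is zero.

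A nonzero remainder thus keeps the first point of every block with positive quality. Deleting other points preserves the relation $\prec$, the zero rent of the first point, and \eqref{eq:block}. Induction on the size of the support completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ladder}]
When $b(v,q)=v$, the map $(v,q,p)\mapsto(v,c'(q))$ takes the grounded ladders in $Z$ onto the ladders with values in $V$. So the first claim follows from Lemma \ref{lem:hull}. The ambient interval of values is immaterial: almost every segment of $m^*$ is supported in $\supp m^*$, and $\mu_m$ does not depend on the interval.

On a grounded ladder, rents start at zero and rise by $q_i(v_{i+1}-v_i)$ at step $i$. By \eqref{eq:flow},
\[
U=\sum_{i<k}D_{i+1}q_i(v_{i+1}-v_i)=\sum_if_i(v_i-\phi_i)q_i.
\]
This identity is linear and continuous in the outcome, so it extends to $\mathcal O$. Subtracting $U$ from total surplus gives the formula for $\Pi$.
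\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{$1\Rightarrow3$.} A test function satisfies
\begin{equation}\label{eq:step}
H(v',\phi')\geq H(v,\phi)+H_v(v,\phi)(v'-v)\quad\text{whenever }v'\geq v,\ \phi'\geq\phi.
\end{equation}
On a ladder, write $H_i=H(v_i,\phi_i)$. Then \eqref{eq:flow} and \eqref{eq:step} give
\[
\E[(v-\phi)H_v]\leq\sum_{i<k}D_{i+1}(H_{i+1}-H_i)=\E[H]-H_1\leq\E[H].
\]
The inequality extends to the closed convex hull.

\medskip
\emph{$3\Rightarrow1$.} Suppose $\mu$ is not implementable. Work on the larger triangle $T'=\{0\leq\phi\leq v\leq\vh+2\}$. By Lemma \ref{lem:ladder} and the separation theorem, there is a continuous $\psi$ on $T'$ with $\int\psi\,d\mu>0$ and $\int\psi\,d\nu\leq0$ for every ladder $\nu$ in $T'$. We construct a violated test function in three steps.

\emph{Step 1: the value function.} Let $H_0(v,\phi)$ be the infimum of $-\int\psi\,d\nu$ over ladders whose first point is $(v,\phi')$ for some $\phi'\in[\phi,v]$. Then $0\leq H_0\leq\|\psi\|_\infty$, and $H_0$ is nondecreasing in $\phi$.

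Let $\phi<v<v'$. The point $(v,\phi)$ can be placed in front of any ladder that is counted in $H_0(v',\phi)$. By \eqref{eq:ladder}, that ladder then receives the weight $\alpha=(v-\phi)/(v'-\phi)$. Hence
\[
H_0(v,\phi)\leq-(1-\alpha)\psi(v,\phi)+\alpha H_0(v',\phi).
\]
In other words, the line $L$ through $(\phi,-\psi(v,\phi))$ and $(v,H_0(v,\phi))$ lies weakly below $H_0(\cdot,\phi)$ to the right of $v$.

\emph{Step 2: convexification.} Let $H_1(\cdot,\phi)$ be the greatest nondecreasing convex minorant of $H_0(\cdot,\phi)$ on $[\phi,\vh+2]$. Then $0\leq H_1\leq\|\psi\|_\infty$. Also, $H_1$ is nondecreasing in $\phi$, because raising $\phi$ raises $H_0$ and shrinks the interval. Let $\partial H_1$ be the right derivative in $v$. We claim that
\begin{equation}\label{eq:dom}
\psi(v,\phi)\leq(v-\phi)\,\partial H_1(v,\phi)-H_1(v,\phi)\quad\text{for }\phi<v<\vh+2.
\end{equation}
Let $L_1$ be the line through $(\phi,-\psi(v,\phi))$ and $(v,H_1(v,\phi))$. To the right of $v$ we have $L_1\leq L\leq H_0(\cdot,\phi)$. Suppose the slope of $L_1$ exceeds $\partial H_1(v,\phi)$. Replacing $H_1(\cdot,\phi)$ by $\max\{H_1(\cdot,\phi),L_1\}$ to the right of $v$ then gives a larger nondecreasing convex minorant, a contradiction. So the slope of $L_1$ is at most $\partial H_1(v,\phi)$, which is \eqref{eq:dom}.

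\emph{Step 3: smoothing.} Let $(s,r)$ have a smooth density with compact support in $\{0<r<s<1\}$. For $\epsilon\in(0,1)$ and $(v,\phi)\in T$, let $H(v,\phi)$ be the average of $H_1(v+\epsilon s,\phi+\epsilon r)$. This is a test function. At the shifted points \eqref{eq:dom} applies, and convexity gives $0\leq\partial H_1\leq\|\psi\|_\infty$. Therefore $(v-\phi)H_v-H$ is at least the average of $\psi(v+\epsilon s,\phi+\epsilon r)$, less $\epsilon\|\psi\|_\infty$. For small $\epsilon$ its integral under $\mu$ is positive, so condition 3 fails.

\medskip
\emph{$3\Rightarrow2$.} Let $K(v,\phi)=vy-t$ be the buyer's utility from a gated menu, so that $t-\phi y=(v-\phi)y-K$. The function $K$ is nonnegative, nondecreasing in both arguments and convex in $v$. Smoothing it as in Step 3 gives test functions $H^\epsilon$. Eligibility is right-continuous in $\phi$, and $y$ is the right derivative of $K$ in $v$. Hence $H^\epsilon\to K$ and $H^\epsilon_v\to y$ pointwise and boundedly, and $\E[t-\phi y]\leq0$.

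\medskip
\emph{$2\Rightarrow3$.} Given a test function $H$, form a gated menu with the null offer and one offer for each point $(v_j,x_j)\in T$ of the grid with mesh $2^{-n}$:
\[
y_j=H_v(v_j,x_j),\qquad t_j=v_jy_j-H(v_j,x_j),\qquad\text{open to }\phi\geq x_j.
\]
Let $K^n$ and $y^n$ be the resulting utility and choice. Convexity and monotonicity give $K^n\leq H$ on $T$. Rounding $(v,\phi)$ down to the grid shows that $K^n\to H$. For $\phi<v'<v$ we have
\[
y^n(v,\phi)\geq\frac{K^n(v,\phi)-K^n(v',\phi)}{v-v'},
\]
so $\liminf y^n\geq H_v$ wherever $\phi<v$. Fatou's lemma gives condition 3.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:value}]
The test functions form a convex cone. By Theorem \ref{thm:main}, the left side is therefore
\[
\max_\mu\inf_H\E\big[W-(v-\phi)H_v+H\big],
\]
where $\mu$ ranges over all allocations. The allocations form a compact convex set, and the payoff is affine and continuous in each argument, with the $C^1$ norm on $H$. By the minimax theorem of \cite{sion}, the maximum and the infimum can be exchanged. The inner maximum is then computed value by value, using a measurable selection.
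\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sorted}]
Necessity follows from the offer $(1,p,0)$. For sufficiency, write \eqref{eq:maj} as
\[
\E[(v-\phi)\1\{v\geq p\}]\leq\E[(v-p)_+].
\]
Let $\Gamma$ be a totally ordered set that carries the distorted buyers. We may take it to be closed. Fix a test function $H$ and $\epsilon>0$. For each integer $j\geq1$ such that $H_v\geq j\epsilon$ somewhere on $\Gamma$, let $(p_j,x_j)$ be the least point of $\Gamma$ at which this holds. These points are finitely many and nondecreasing in $j$. On $\Gamma$,
\[
H_v(v,\phi)\leq\epsilon+\epsilon\sum_j\1\{v\geq p_j\}.
\]
If $(v,\phi)$ lies in $\Gamma$ or has $\phi=v$, it dominates every $(p_j,x_j)$ with $p_j<v$. Applying \eqref{eq:step} along these points gives $H(v,\phi)\geq\epsilon\sum_j(v-p_j)_+$. Hence
\[
\E[(v-\phi)H_v]\leq\epsilon\vh+\epsilon\sum_j\E[(v-\phi)\1\{v\geq p_j\}]\leq\epsilon\vh+\epsilon\sum_j\E[(v-p_j)_+]\leq\epsilon\vh+\E[H].
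\]
Let $\epsilon\to0$ and apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
The first condition is necessary because $\phi\leq v$. The second is necessary because, by \eqref{eq:maj},
\[
\E[(\phi-x)_+]\geq\E[(\phi-x)\1\{v\geq p\}]\geq(p-x)D^*(p).
\]
Conversely, couple $F^*$ and $G$ by their quantile functions. The first condition gives $\phi\leq v$, and the resulting allocation is sorted. Fix $p$ with $D^*(p)>0$. There is an $x\geq0$ such that, almost surely, $\phi\geq x$ when $v\geq p$ and $\phi\leq x$ when $v<p$. Thus
\[
\E[\phi\1\{v\geq p\}]=xD^*(p)+\E[(\phi-x)_+]\geq pD^*(p),
\]
and Proposition \ref{prop:sorted} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:output}]
Without segmentation, the increment with marginal cost $x$ is sold to a mass of buyers equal, for almost every $x$, to minus the derivative of $\max_p(p-x)D^*(p)$. So the second condition in \eqref{eq:mix} holds with equality for the unsegmented mix. The first claim then follows from the increasing convex order.

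For the second, let $R^*=\max_ppD^*(p)$. Inelastic supply gives $Q(\phi)\geq\phi\,Q(v)/v$, and \eqref{eq:maj} gives $\E[\phi]\geq R^*$. As $Q(v)/v$ is nonincreasing, the stated allocation minimizes $\E[\phi\,Q(v)/v]$ subject to $\E[\phi]\geq R^*$ and $0\leq\phi\leq v$. Its output equals this minimum. It is sorted, and it satisfies
\[
\E[\phi\1\{v\geq p\}]=\min\big\{\E[v\1\{v\geq p\}],R^*\big\}\geq pD^*(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:worst}]
Let $\rho(p)=\pi(p)/p$, which is continuous and increasing with $\rho(0)=0$. Since $\E[\phi\1\{v\geq p\}]$ is nonincreasing in $p$, \eqref{eq:maj} implies that it is at least $\overline R(p)$. So every implementable allocation satisfies
\begin{equation}\label{eq:pi0}
\E[\phi\rho(v)]=\int_0^{\vh}\E[\phi\1\{v\geq p\}]\,d\rho(p)\geq\Pi_0.
\end{equation}
If $U=0$, then $\phi\in\{0,v\}$ almost surely, and $\Pi=\E[\phi\rho(v)]\geq\Pi_0$.

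We now attain the bound. The function $\overline R$ is nonincreasing and left-continuous, so there is a measure $\xi$ with $\xi([p,\infty))=\overline R(p)$. Let $p<p'$. If $\overline R(p)>\overline R(p')$, then $\overline R(p)=rD^*(r)$ for some $r\in[p,p')$, and
\[
\xi([p,p'))\leq rD^*(r)-rD^*(p')\leq\int_{[p,p')}v\,dm^*(v).
\]
Hence $d\xi=w(v)\,v\,dm^*$ for some $w$ with values in $[0,1]$. Set $\phi=v$ with probability $w(v)$, and $\phi=0$ otherwise. This allocation is sorted and has $\E[\phi\1\{v\geq p\}]=\overline R(p)$. It is therefore implementable, and it yields $(0,\Pi_0)$. Perfect discrimination yields $(0,\E[\pi(v)])$, the highest possible profit, and $\Sigma$ is convex. This proves the first claim.

Let supply be inelastic, fix $0<\phi\leq v$, and put $k=Q(\phi)/\phi$. Then $2\pi(\phi)\geq k\phi^2$ and $2\pi(v)\leq2\pi(\phi)+k(v^2-\phi^2)$. So
\[
v\big[(v-\phi)Q(\phi)+2\pi(\phi)\big]-2\phi\pi(v)\geq(v-\phi)\big[2\pi(\phi)-k\phi^2\big]\geq0.
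\]
With \eqref{eq:pi0}, this gives $U+2\Pi\geq2\Pi_0$, and hence $U+\Pi\geq\Pi_0+U/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:set}]
Let $\Sigma'$ be the set of pairs generated by allocations satisfying \eqref{eq:point}. It is compact and convex. Since $\int_p^{\vh}\phi^*dF^*=pD^*(p)$ for $p\in V$, condition \eqref{eq:point} implies \eqref{eq:maj}. So does implementability. In turn, \eqref{eq:maj} implies
\begin{equation}\label{eq:mult}
\E\big[y(v)(\phi-\phi^*(v))\big]\geq0\quad\text{for every bounded nondecreasing }y\geq0.
\end{equation}
For each direction with a nonzero weight on $U$, we show that the stated allocation is optimal subject to \eqref{eq:mult} and is implementable. All the stated allocations satisfy \eqref{eq:point}. It follows that $\Sigma$ and $\Sigma'$ have the same support function on a dense set of directions, and so coincide.

For maximizing $U+\beta\Pi$ with $\beta\geq1$, and for minimizing it with $\beta\leq0$, the choice $\phi=v$ is optimal pointwise. The remaining directions are those in parts 1--3. Derivatives of $\ell$ below are taken in its second argument.

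\medskip
\emph{Step 1: maximization.} Let $\beta<1$. We have
\[
-\ell'(v,x)=Q(x)\Big[1-\beta-(v-x)\frac{Q'(x)}{Q(x)}\Big].
\]
By log-concavity, the bracket increases in $x$ from $-\infty$ to $1-\beta$, and it decreases in $v$. So $\widehat\phi$ is well defined and increasing, and $\ell(v,\cdot)$ is increasing on $[0,\widehat\phi(v)]$ and concave on $[\widehat\phi(v),v]$. Let
\[
y(v)=Q(\phi^*(v))\Big[1-\beta-h^*(v)\frac{Q'(\phi^*(v))}{Q(\phi^*(v))}\Big]_+
\]
where $\phi^*(v)>0$, and $y(v)=0$ elsewhere. This function is bounded and nondecreasing. The stated allocation maximizes $\ell+y(\phi-\phi^*)$ pointwise, and it has $y(\phi-\phi^*)=0$. It is thus optimal subject to \eqref{eq:mult}. It is sorted, so it is implementable.

\medskip
\emph{Step 2: the lower bound.} Let $\beta>0$. Write $C_v(x_1,x_2)$ for the slope of the chord of $\ell(v,\cdot)$ between $x_1<x_2$. The right derivative of $\check\ell(v,\cdot)$ at $x<v$ is
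\[
y(v,x)=\max_{x_1\leq x}\ \inf_{x<x_2\leq v}C_v(x_1,x_2).
\]
To see this, note that the supporting line with slope $y(v,x)$ touches $\ell(v,\cdot)$ at some $x_1\leq x$, while every steeper supporting line touches it to the right of $x$.

We claim that $y(v,x)$ is nondecreasing in $v$. The slope $C_v(x_1,x_2)$ is nondecreasing in $v$ because $Q$ is increasing. It remains to consider the new chords that become available as $v$ rises. Note that $C_v(x_1,v)=\chi(x_1,v)$, which is nondecreasing in $v$. So for $v<x_2\leq v'$,
\[
C_{v'}(x_1,x_2)\geq C_{x_2}(x_1,x_2)=\chi(x_1,x_2)\geq\chi(x_1,v)=C_v(x_1,v).
\]
This proves the claim. The formula also gives $0\leq y(v,x)\leq\beta Q(\vh)$.

Let $y(v)=y(v,\phi^*(v))$ where $\phi^*(v)>0$, and $y(v)=0$ elsewhere. Since $y(v,x)$ is nondecreasing in both arguments, $y(v)$ is nondecreasing. Using $\ell\geq0=\check\ell(v,0)$ where $\phi^*\leq0$, we have
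\[
\ell(v,\phi)\geq\check\ell(v,\phi^*_+(v))+y(v)(\phi-\phi^*(v)).
\]
By \eqref{eq:mult}, $U+\beta\Pi\geq\int\check\ell(v,\phi^*_+(v))\,dF^*(v)$. In the next two steps we use
\[
\ell''(v,x)=(v-x)Q''(x)+(\beta-2)Q'(x).
\]

\medskip
\emph{Step 3: attainment under} (E). The ratio $\ell''/Q'$ is nonincreasing in $x$, because $Q''/Q'$ is nonnegative and nonincreasing. So $\ell(v,\cdot)$ is convex up to some $\bar x\in[0,v]$ and concave thereafter. The slope $\chi(\cdot,v)$ of the chord ending at $v$ is nonincreasing on $[\bar x,v]$, so $\kappa(v)\leq\bar x$. Since $\kappa(v)$ maximizes this slope, the line through the graph at $\kappa(v)$ and $v$ lies below $\ell(v,\cdot)$. Thus $\check\ell$ equals $\ell$ on $[0,\kappa(v)]$ and is affine on $[\kappa(v),v]$. Skimming therefore attains the bound in Step 2.

Next,
\[
\chi_x(x,v)=\beta\int_0^1(1-s)Q'\big(x+s(v-x)\big)\,ds-Q'(x)
\]
is nondecreasing in $v$, so the smallest maximizer $\kappa(v)$ is nondecreasing. Distorted buyers lie on the graph of the nondecreasing function $\min\{\phi^*_+,\kappa\}$. By Proposition \ref{prop:sorted}, the allocation is implementable.

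\medskip
\emph{Step 4: attainment under} (I). The derivative of $\ell(v,x)/x$ in $x$ has the sign of
\[
M(x,v)\equiv B(x)-(1-e(x))\Big(\frac vx-1\Big),\qquad B(x)\equiv\beta-1-\beta\int_0^1\frac{Q(sx)}{Q(x)}\,ds.
\]
By (I), the ratio $Q(sx)/Q(x)$ is nonincreasing in $x$ and at least $s$. So $B$ is nondecreasing and $B\leq\beta/2-1$. It follows that $M$ is nondecreasing in $x$ and nonincreasing in $v$, and that $M(tv,v)$ is nondecreasing in $v$ for each $t\in(0,1]$. Hence
\[
\kappa(v)=\sup\{x\in(0,v]:M(x,v)<0\},\qquad\text{with }\sup\emptyset=0.
\]
Moreover, $\kappa(v)$ is nondecreasing and $\kappa(v)/v$ is nonincreasing.

For $x\in(\kappa(v),v]$ we have $M\geq0$, so $B\geq0$ and $\beta\geq2$. Since $e$ is nondecreasing, $xQ''/Q'\geq e-1$. Therefore
\[
\frac{\ell''}{Q'}\geq\beta-2-(1-e)\Big(\frac vx-1\Big)\geq\beta-2-B\geq\frac\beta2-1\geq0.
\]
Thus $\check\ell$ is linear on $[0,\kappa(v)]$ and equals $\ell$ on $[\kappa(v),v]$. Exclusion therefore attains the bound in Step 2.

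This allocation need not be sorted, so we verify condition 3 of Theorem \ref{thm:main}. Value $v$ receives $\phi_1(v)\equiv\max\{\phi^*_+(v),\kappa(v)\}$ with some probability $w(v)$, and receives $0$ otherwise. We take $w=0$ where $\phi^*\leq0$. Let $s\equiv w\cdot(v-\phi_1)/h^*$. Then $s=0$ where $\phi^*\leq0$, and elsewhere
\[
s(v)=\min\Big\{1,\ \frac{\phi^*(v)}{h^*(v)}\Big(\frac{v}{\kappa(v)}-1\Big)\Big\},
\]
with $s(v)=1$ if $\kappa(v)=0$. So $s$ is nondecreasing. We also have $s\leq w$, because $v-\phi_1\leq h^*$. Finally, $(1-w)v\leq(1-s)h^*$, because $\E[v-\phi\mid v]\leq h^*$.

For $r\in(0,1)$, the path $\phi^r(v)\equiv\phi_1(v)\1\{s(v)>r\}$ is nondecreasing. Let $H$ be a test function. By \eqref{eq:step}, $v\mapsto H(v,\phi^r(v))$ is nondecreasing, with derivative at least $H_v(v,\phi^r(v))$ almost everywhere. Hence
\[
\int_V D^*(v)H_v(v,\phi^r(v))\,dv\leq\int H(v,\phi^r(v))\,dF^*(v).
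\]
Averaging over $r$ gives the middle inequality in
\begin{align*}
\E[(v-\phi)H_v]&\leq\int_V D^*\big[(1-s)H_v(v,0)+sH_v(v,\phi_1)\big]\,dv\\
&\leq\int\big[(1-s)H(v,0)+sH(v,\phi_1)\big]\,dF^*\leq\E[H].
\end{align*}
The first inequality uses $(1-w)v\leq(1-s)h^*$ and $H_v\geq0$. The last uses $s\leq w$ and the monotonicity of $H$ in $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Take an admissible perturbation and a grounded ladder. By \eqref{eq:flow} and \eqref{eq:adm},
\[
\E[g_+Y]\leq\sum_{i<k}D_{i+1}\big(H(z_{i+1})-H(z_i)\big)=\E[H]-H(z_1)\leq\E[H].
\]
As $\psi$ is continuous, Lemma \ref{lem:hull} gives $\E[\psi]\leq0$ on $\mathcal O$.

Conversely, suppose $\mu\notin\mathcal O$. There is a continuous $\psi$ with $\int\psi\,d\mu>0$ and $\int\psi\,d\nu\leq0$ for every grounded ladder $\nu$. We show that this $\psi$ is the profit effect of an admissible perturbation.

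For $z=(v,q,p)\in Z$, let
\[
\widehat z\equiv\big(\vh,\ q^e(\vh),\ p+u(\vh,q^e(\vh))-u(\vh,q)\big),
\]
which lies in $Z$. If $z$ is undistorted, it is a one-point ladder. If $z$ is distorted and $v<\vh$, then $z\prec\widehat z$ carries a ladder. In both cases, let $H(z)$ be the infimum of $-\int\psi\,d\nu$ over ladders whose first point is $z$. If $z$ is distorted and $v=\vh$, set $H(z)=H(\widehat z)$.

Then $H\geq0$ at points with zero rent, and $H=-\psi$ at undistorted points. Put $Y=(\psi+H)/g$ at distorted points and $Y=0$ elsewhere. Then $\psi=g_+Y-H$ on $Z$.

Now let $z$ be distorted and $z\prec z'$. We can place $z$ in front of any ladder that starts at $z'$, or at $\widehat{z'}$ if $z'$ is distorted and $v'=\vh$. This gives
\[
H(z)\leq-(1-\alpha)\psi(z)+\alpha H(z'),\qquad\alpha=\frac{g(v,q)}{g(v',q)}.
\]
Since $g(v',q)-g(v,q)=b(v',q)-b(v,q)$, this rearranges to \eqref{eq:adm}. So the perturbation is admissible, and it has $\E[\psi]>0$ under $\mu$.

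The admissible profit effects form a convex cone of continuous functions. The formula for the value follows as in the proof of Corollary \ref{cor:value}.
\end{proof}

\end{document}
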